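\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\1}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gK}{\mathfrak{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{Tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A Short Proof of the Quantum Relative Entropy Estimate]{A Short Proof of the Quantum Relative Entropy Estimate in the Mean-Field Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

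\begin{document}

\begin{abstract}
Guo, Liang and Wang proved that the relative entropy between a mean-field $N$-body evolution and the tensor power of the Hartree solution is bounded uniformly in $N$. Their proof expands an exponential moment and counts the terms that survive. We give a proof with no exponential moment and no counting of configurations. Each marginal of the $N$-body state has a square root, which is a symmetric vector. Pickl's projection estimate applies to each of these vectors, and the errors add up to at most the relative entropy. The argument gives smaller constants, does not need the Hartree state to have finite entropy, and also covers finite-dimensional Lindblad dynamics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Mixed States in the Mean-Field Regime}

Let $\Omega=\mathbb T^d$ or $\R^d$ and $\gH=L^2(\Omega)$. For $N\geq2$ identical particles with one-body energy $h$ and pair potential $V$, the mean-field Hamiltonian on $\gH^{\otimes N}$ is
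\begin{equation*}
H_N=\sum_{j=1}^N h_j+\frac1{N-1}\sum_{1\leq j<k\leq N}V(x_j-x_k).
\end{equation*}
We compare the solutions of the von Neumann and Hartree equations
\begin{equation}\label{eq:dynamics}
\ii\partial_t\Gamma_t^N=[H_N,\Gamma_t^N],\qquad
\ii\partial_t\gamma_t=[h+V^{\gamma_t},\gamma_t],
\end{equation}
where $V^\gamma=V*\rho_\gamma$ and $\rho_\gamma(x)=\gamma(x,x)$. Convergence of the fixed marginals of $\Gamma_t^N$ to tensor powers of $\gamma_t$ goes back to Spohn \cite{Spohn}. Guo, Liang and Wang \cite[Theorem 1]{GLW} recently obtained a bound on the whole $N$-body state, in terms of the quantum relative entropy:
\begin{equation}\label{eq:GLW}
\sup_{t\in[0,T]}S(\Gamma_t^N,\gamma_t^{\otimes N})\leq C\big(S(\Gamma_0^N,\gamma_0^{\otimes N})+\log2\big),
\end{equation}
with $C$ independent of $N$. The purpose of this paper is to give a simpler proof of \eqref{eq:GLW}.

\subsubsection{The entropy method}
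The proof in \cite{GLW} is modeled on the classical method of Jabin and Wang \cite{JW16,JW18}. The entropy production is the expectation of a sum of centered two-body operators. The Gibbs variational principle and the Golden--Thompson inequality reduce this expectation to an exponential moment in the product state. The exponential is expanded, a cancellation rule removes most terms, and the others are counted with associated Stirling numbers. Amini and Chalal \cite{AC} use the same scheme for Lindblad equations, and Guo's treatment of Belavkin equations \cite{Guo} also relies on an exponential estimate. For classical variables, Lim, Lu and Nolen \cite{LLN} bound the exponential moment by martingale inequalities.

\subsubsection{The projection method}
For pure states, the method of Pickl \cite{Pickl,KP} follows the fraction of particles outside the condensate. Anapolitanos \cite{Ana} extended it to mixed states by viewing square roots of density operators as Hilbert--Schmidt vectors. Liang and Wang \cite{LW} reformulated it through purification, and pointed out its formal resemblance to the entropy method. These two works bound the fixed marginals in trace norm or in fidelity, and not the $N$-body relative entropy.

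\subsection{The Argument}

We prove directly that, for a symmetric state $\Gamma$ and a centered two-body observable $X$,
\begin{equation}\label{eq:intro}
N\,|\tr(\Gamma^{N:2}X)|\leq\norm X\big(8S(\Gamma,\gamma^{\otimes N})+2\big).
\end{equation}
Here $\Gamma^{N:n}$ is the $n$-th marginal. Put
\begin{equation}\label{eq:dn}
d_n=\big\lVert\sqrt{\Gamma^{N:n}}-\sqrt{\Gamma^{N:n-1}}\otimes\sqrt\gamma\,\big\rVert_2^2 .
\end{equation}
Pickl's estimate, applied to the vector $\sqrt{\Gamma^{N:n}}$, bounds $|\tr(\Gamma^{N:2}X)|$ by $\norm X(4d_n+\frac1{n-1})$ for every $n\geq2$. A telescoping sum shows that $\sum_nd_n\leq S(\Gamma,\gamma^{\otimes N})$. Averaging over $n$ gives \eqref{eq:intro}, and \eqref{eq:GLW} then follows from Gronwall's lemma.

The separate ingredients are known, and we reprove them. Lemma \ref{lem:klein} is a standard strengthening of Klein's inequality; see \cite{CL}. Lemma \ref{lem:pickl} is a static form of the estimate in \cite{Pickl,KP}, and we apply it to square roots as in \cite{Ana,LW}. Splitting the entropy along successive marginals is familiar from Lacker's hierarchy \cite{Lacker} and from information-theoretic de Finetti theorems \cite{BH}. The fluctuation operator, its centering and the commutator bound that controls its norm come from \cite{GLW}. The step that we believe to be new is to apply the projection estimate to \emph{all} the marginals, so that the relative entropy controls the sum of the errors. Remark \ref{rem:parity} shows that applying it to $\sqrt\Gamma$ alone does not work.

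\subsection{Organization of the Paper}

Section \ref{sec:main} contains the statements. Section \ref{sec:proof} derives Theorem \ref{thm:main} from two propositions, which are proved in Sections \ref{sec:static} and \ref{sec:dynamic}. Open systems are treated in Section \ref{sec:open}, which is not needed for Theorem \ref{thm:main}.

\section{Main Results}\label{sec:main}

We write $\norm\cdot$ for the operator norm and $\norm\cdot_2$ for the Hilbert--Schmidt norm. A state is a nonnegative operator of trace one, and it is faithful if its kernel is trivial. A state $\Gamma$ on $\gH^{\otimes N}$ is symmetric if it commutes with the permutations of the factors. Its marginals are $\Gamma^{N:n}=\tr_{n+1,\dots,N}\Gamma$, with $\Gamma^{N:0}=1$.

Let $\rho,\sigma$ be states with orthonormal eigenbases $\rho u_a=r_au_a$ and $\sigma w_b=s_bw_b$. The matrix $\pi_{ab}=|\langle u_a,w_b\rangle|^2$ has row and column sums equal to one. The relative entropy $\tr\rho(\log\rho-\log\sigma)$ has its usual meaning,
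\begin{equation}\label{eq:defS}
S(\rho,\sigma)=\sum_{a,b}\pi_{ab}\,r_a\log\frac{r_a}{s_b},
\end{equation}
with $0\cdot\infty=0$. The negative terms are summable, because $r\log(r/s)\geq-s$. The von Neumann entropy $S(\rho)=-\tr\rho\log\rho$, and the expectation of a nonnegative operator in a state, are understood in $[0,\infty]$. If $\Gamma$ is symmetric, $S(\Gamma)<\infty$ and $\gamma$ is faithful, then
\begin{equation}\label{eq:split}
S(\Gamma,\gamma^{\otimes N})=N\tr\big(\Gamma^{N:1}(-\log\gamma)\big)-S(\Gamma).
\end{equation}

\subsection{Closed Systems}

Let $h$ be self-adjoint and bounded below, and let $V\in W^{1,\infty}(\Omega)$ be real and even. Solutions of \eqref{eq:dynamics} are mild solutions. Thus $\Gamma_t^N=e^{-\ii tH_N}\Gamma_0^Ne^{\ii tH_N}$, the map $t\mapsto\gamma_t$ is continuous in trace norm, and $\gamma_t=U_t\gamma_0U_t^*$, where $U_t$ is the unitary propagator of $h+V^{\gamma_t}$.

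\begin{assumption}\label{ass}
The state $\gamma_0$ is faithful, and $K=-\log\gamma_0$ satisfies
\begin{equation*}
\norm{[K,f]}\leq C_1\norm{\nabla f}_{L^\infty}\quad\text{for all }f\in W^{1,\infty}(\Omega),
\qquad \norm{[K,h]}\leq C_2 .
\end{equation*}
\end{assumption}

This is Assumption 1 of \cite{GLW} without the condition $S(\gamma_0)<\infty$. Domains are left implicit there. We read the commutators in an orthonormal eigenbasis $Ke_a=k_ae_a$: the vectors $e_a$ lie in $D(h)$, and $[K,B]$ is the operator with matrix $(k_a-k_b)\langle e_a,Be_b\rangle$. The standard definition of a bounded commutator, through the class $C^1(h)$, implies this reading, since the finite-rank spectral projections of $K$ then preserve $D(h)$.

\begin{theorem}\label{thm:main}
Let $\gamma_0$ satisfy Assumption \ref{ass}, let $\Gamma_0^N$ be any symmetric state, and set $\kappa=C_1\norm{\nabla V}_{L^\infty}+C_2$. For all $t\geq0$, the solutions of \eqref{eq:dynamics} satisfy
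\begin{equation}\label{eq:main}
S(\Gamma_t^N,\gamma_t^{\otimes N})+\tfrac14\leq
e^{16C_1\norm{\nabla V}_{L^\infty}t+16\kappa\norm V_{L^\infty}t^2}
\Big(S(\Gamma_0^N,\gamma_0^{\otimes N})+\tfrac14\Big).
\end{equation}
\end{theorem}

\begin{remark}
The constant in \cite[Theorem 1]{GLW} is
\[
C=\exp\big(8C_0C_1\norm{\nabla V}_{L^\infty}T+16C_0\kappa\norm V_{L^\infty}T^2\big),
\]
where $C_0$ comes from the counting estimate, which is proved there with $C_0=8$. Since $\frac14<\log2$, Theorem \ref{thm:main} gives \eqref{eq:GLW} with this $C$ already for $C_0=2$. The trace-norm corollary and the $\hbar$-uniform estimate of \cite{GLW} are deduced there from the entropy bound, and we do not repeat those deductions.
\end{remark}

\subsection{Open Systems}

Here $\gH$ is any finite-dimensional Hilbert space. Let $h$ be self-adjoint on $\gH$, and let $W$ be self-adjoint on $\gH\otimes\gH$ and invariant under exchange of the factors. Put
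\[
H_N=\sum_jh_j+\frac1{N-1}\sum_{j<k}W_{jk},\qquad V^\gamma=\tr_2\big((\1\otimes\gamma)W\big).
\]
With $\cL_L(A)=LAL^*-\frac12(L^*LA+AL^*L)$, consider
\begin{equation}\label{eq:lindblad}
\partial_t\Gamma_t^N=-\ii[H_N,\Gamma_t^N]+\sum_j\cL_{L_j}(\Gamma_t^N),\qquad
\partial_t\gamma_t=-\ii[h+V^{\gamma_t},\gamma_t]+\cL_L(\gamma_t).
\end{equation}

\begin{theorem}\label{thm:open}
Suppose that $LL^*=L^*L$, that $\gamma_0\geq m_0\1$ with $m_0>0$, and that $\Gamma_0^N$ is symmetric. Let $C_W$ be the supremum of $\norm{[W-V^\gamma\otimes\1,\log\gamma\otimes\1]}$ over states $\gamma\geq m_0\1$. Then $C_W\leq2\norm W\log(1/m_0)$, and the solutions of \eqref{eq:lindblad} satisfy
\begin{equation*}
S(\Gamma_t^N,\gamma_t^{\otimes N})+\tfrac14\leq e^{8C_Wt}\Big(S(\Gamma_0^N,\gamma_0^{\otimes N})+\tfrac14\Big),\qquad t\geq0.
\end{equation*}
\end{theorem}

This contains \cite[Theorem 3]{GLW}, where the rate is $32C_W$ and $C_W$ is bounded by $4\norm W/m_0$. A logarithmic dependence on $m_0$ also appears in \cite{AC}.

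\section{The Entropy Method without Exponential Moments: Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Centered Observables}

A bounded self-adjoint operator $X$ on $\gH\otimes\gH$ is called \emph{$\gamma$-centered} if
\begin{equation}\label{eq:centered}
\tr\big((\gamma\otimes\tau)X\big)=\tr\big((\tau\otimes\gamma)X\big)=0\quad\text{for every trace-class }\tau .
\end{equation}

\begin{proposition}\label{prop:static}
Let $\gH$ be a separable Hilbert space, $\gamma$ a faithful state on $\gH$, and $\Gamma$ a symmetric state on $\gH^{\otimes N}$ with $S(\Gamma)<\infty$. Every $\gamma$-centered $X$ satisfies
\[
N\,|\tr(\Gamma^{N:2}X)|\leq\norm X\big(8S(\Gamma,\gamma^{\otimes N})+2\big).
\]
\end{proposition}

The proof is in Section \ref{sec:static}.

\subsection{Entropy Production}

The von Neumann entropy of $\Gamma_t^N$ is conserved, so by \eqref{eq:split} we only have to follow the expectation of the one-body operator $-\log\gamma_t$. To work with bounded operators, we put
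\[
\varphi_R(x)=\int_0^x(1-y/R)_+\dd y,\qquad K_t^R=\varphi_R(-\log\gamma_t)\qquad(x\geq0,\ R>0).
\]
The function $\varphi_R$ is constant on $[R,\infty)$, and $\varphi_R(x)$ increases to $x$ as $R\to\infty$. Let $W$ be multiplication by $V(x_1-x_2)$, and define
\[
X_t^R=\ii\big[W-V^{\gamma_t}\otimes\1,\;K_t^R\otimes\1\big],\qquad
c(t)=2C_1\norm{\nabla V}_{L^\infty}+4\kappa\norm V_{L^\infty}t.
\]

\begin{proposition}\label{prop:dynamic}
In the setting of Theorem \ref{thm:main}, $X_t^R$ is $\gamma_t$-centered, $\norm{X_t^R}\leq c(t)$, and
\[
\frac{\mathrm d}{\mathrm dt}\tr(\Gamma_t^{N:1}K_t^R)=\tr(\Gamma_t^{N:2}X_t^R).
\]
\end{proposition}

The proof is in Section \ref{sec:dynamic}.

\subsection{Proof of Theorem \ref{thm:main}}

Write $s(t)=S(\Gamma_t^N,\gamma_t^{\otimes N})$. We may assume that $s(0)<\infty$.

\medskip\noindent\textbf{Step 1.} Suppose that $S(\Gamma_0^N)<\infty$. By \eqref{eq:split} and monotone convergence, $s(t)$ is the increasing limit of the continuous functions $N\tr(\Gamma_t^{N:1}K_t^R)-S(\Gamma_0^N)$. In particular $s$ is measurable, and Proposition \ref{prop:dynamic} gives
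\[
s(t)=s(0)+\lim_{R\to\infty}\int_0^tN\tr(\Gamma_u^{N:2}X_u^R)\dd u .
\]
The integrand is at most $Nc(u)$, so $s$ is locally bounded. By Proposition \ref{prop:static}, the integrand is also at most $8c(u)(s(u)+\frac14)$. Gronwall's lemma yields
\[
s(t)+\tfrac14\leq\big(s(0)+\tfrac14\big)\exp\Big(8\int_0^tc(u)\dd u\Big),
\]
which is \eqref{eq:main}.

\medskip\noindent\textbf{Step 2.} In general, let $r_a$ be the eigenvalues of $\Gamma_t^N$, which do not depend on $t$. For small $\delta>0$ put
\[
z_\delta=\sum_{r_a>\delta}r_a,\qquad \Gamma_t^\delta=z_\delta^{-1}\,\Gamma_t^N\,\1_{(\delta,\infty)}(\Gamma_t^N).
\]
This is a symmetric solution of the von Neumann equation of finite rank, so Step 1 applies to it. In the notation of \eqref{eq:defS} for the pair $(\Gamma_t^N,\gamma_t^{\otimes N})$,
\[
S(\Gamma_t^\delta,\gamma_t^{\otimes N})=z_\delta^{-1}\sum_{r_a>\delta}\sum_b\pi_{ab}\,r_a\log\frac{r_a}{s_b}-\log z_\delta .
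\]
As $\delta\to0$ we have $z_\delta\to1$, and this quantity tends to $s(t)$ for every $t\geq0$. Hence \eqref{eq:main} passes to the limit. \qed

\section{Square Roots of Marginals: Proof of Proposition \ref{prop:static}}\label{sec:static}

We use one lemma about entropy and one about symmetric vectors.

\begin{lemma}[Klein's inequality with remainder]\label{lem:klein}
Any two states $\rho,\sigma$ satisfy
\[
S(\rho)+\norm{\sqrt\rho-\sqrt\sigma}_2^2\leq\tr\big(\rho(-\log\sigma)\big).
\]
\end{lemma}

\begin{proof}
For $r,s\in[0,1]$, the inequality $\log x\leq x-1$ at $x=\sqrt{s/r}$ gives
\[
-r\log r+(\sqrt r-\sqrt s)^2+r\leq-r\log s+s,
\]
the cases $r=0$ and $s=0$ being clear. Take $r=r_a$ and $s=s_b$, multiply by $\pi_{ab}$ and sum. All terms are nonnegative, and $\sum\pi_{ab}r_a=\sum\pi_{ab}s_b=1$.
\end{proof}

\begin{lemma}[Projection estimate]\label{lem:pickl}
Let $p$ be an orthogonal projection on a Hilbert space $\gK$, and let $q=\1-p$. Let $X$ be self-adjoint on $\gK\otimes\gK$, with $\norm X\leq1$ and $p_1Xp_1=p_2Xp_2=0$. If $n\geq2$ and $\Psi\in\gK^{\otimes n}$ is a permutation-invariant unit vector, then
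\[
|\langle\Psi,X_{12}\Psi\rangle|\leq4\alpha+\frac1{n-1},\qquad\text{where }\alpha=\norm{q_n\Psi}^2 .
\]
\end{lemma}

\begin{proof}
By symmetry, $\norm{q_j\Psi}^2=\alpha$ for all $j$. Put $T=Xp_1p_2$ and $Q=\1-p_1p_2$. The hypothesis gives $p_1T=p_2T=0$, and therefore
\[
T=q_1q_2T,\qquad X=QXQ+T+T^*.
\]
Since $Q\leq q_1+q_2$, the term $QXQ$ contributes at most $\norm{Q\Psi}^2\leq2\alpha$ in absolute value.

For the other two terms, let $\eta_j=T_{1j}\Psi$ for $2\leq j\leq n$, and let $\eta$ be the average of these $n-1$ vectors. Then $\norm{\eta_j}\leq1$ and $\eta_j=q_1\eta_j=q_j\eta_j$. For $j\neq k$, the projection $q_k$ commutes with $q_j$ and with $T_{1j}$, so
\[
|\langle\eta_j,\eta_k\rangle|=|\langle q_k\eta_j,q_j\eta_k\rangle|
=|\langle T_{1j}q_k\Psi,T_{1k}q_j\Psi\rangle|\leq\alpha .
\]
Hence $\norm\eta^2\leq\alpha+\frac1{n-1}$. By symmetry again, $\langle\Psi,T_{12}\Psi\rangle=\langle\Psi,\eta\rangle=\langle q_1\Psi,\eta\rangle$, and
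\[
2|\langle\Psi,T_{12}\Psi\rangle|\leq\norm{q_1\Psi}^2+\norm\eta^2\leq2\alpha+\frac1{n-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:static}]
We may assume that $\norm X=1$ and $S(\Gamma,\gamma^{\otimes N})<\infty$. By \eqref{eq:split}, $E=\tr(\Gamma^{N:1}(-\log\gamma))$ is then finite. Recall $d_n$ from \eqref{eq:dn}.

\medskip\noindent\textbf{Step 1.} Apply Lemma \ref{lem:klein} to $\rho=\Gamma^{N:n}$ and $\sigma=\Gamma^{N:n-1}\otimes\gamma$. The logarithm of a tensor product is the sum of the logarithms, so
\[
S(\Gamma^{N:n})+d_n\leq S(\Gamma^{N:n-1})+E,\qquad1\leq n\leq N.
\]
Starting from $S(\Gamma^{N:0})=0$, this shows that all these entropies are finite. Summing over $n$,
\begin{equation}\label{eq:telescope}
\sum_{n=1}^Nd_n\leq NE-S(\Gamma)=S(\Gamma,\gamma^{\otimes N}).
\end{equation}

\medskip\noindent\textbf{Step 2.} Let $\gK$ be the Hilbert space of Hilbert--Schmidt operators on $\gH$, and let $p$ be the projection onto the unit vector $\sqrt\gamma\in\gK$. We identify $\gK^{\otimes n}$ with the Hilbert--Schmidt operators on $\gH^{\otimes n}$. Permutations then act by conjugation, so $\Psi=\sqrt{\Gamma^{N:n}}$ is a permutation-invariant unit vector.

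Let $X$ act on $\gK\otimes\gK$ by left multiplication. This action is self-adjoint and has norm one. For $A,B\in\gK$, \eqref{eq:centered} gives
\[
\big\langle\sqrt\gamma\otimes A,\;X(\sqrt\gamma\otimes B)\big\rangle=\tr\big((\gamma\otimes BA^*)X\big)=0 .
\]
Thus $p_1Xp_1=0$, and in the same way $p_2Xp_2=0$. The projection $q_n$ annihilates $\sqrt{\Gamma^{N:n-1}}\otimes\sqrt\gamma$, so $\norm{q_n\Psi}^2\leq d_n$. Finally, $\langle\Psi,X_{12}\Psi\rangle=\tr(\Gamma^{N:2}X)$. Lemma \ref{lem:pickl} now reads
\[
(n-1)\,|\tr(\Gamma^{N:2}X)|\leq4(n-1)d_n+1,\qquad2\leq n\leq N.
\]
We sum over $n$ and use \eqref{eq:telescope}:
\[
\frac{N(N-1)}2\,|\tr(\Gamma^{N:2}X)|\leq(N-1)\big(4S(\Gamma,\gamma^{\otimes N})+1\big).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:parity}
The lower marginals are needed. Take $\gH=\mathbb C^2$, $\gamma=\frac12\1$, $Z=\operatorname{diag}(1,-1)$ and $\Gamma=2^{-N}(\1+Z^{\otimes N})$. Then $S(\Gamma,\gamma^{\otimes N})=\log2$, while $\norm{q_N\sqrt\Gamma}_2^2=\frac12$. So a bounded relative entropy does not make Pickl's functional of $\sqrt\Gamma$ small.
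\end{remark}

\section{The Truncated Logarithm along the Flow: Proof of Proposition \ref{prop:dynamic}}\label{sec:dynamic}

Put $K^R=\varphi_R(K)$, so that $K_t^R=U_tK^RU_t^*$. Since $k_a\to\infty$, the operator $K^R$ is a constant plus a finite-rank operator with range in $D(h)$. Hence $[K^R,h]$ is bounded and $e^{\ii th}K^Re^{-\ii th}$ is $C^1$ in $t$. Since $V$ is bounded, the Dyson series shows that $e^{\ii th}U_t$, $e^{\ii t\sum_jh_j}e^{-\ii tH_N}$ and their adjoints are strongly $C^1$. The derivatives below follow from the product rule for these bounded families.

\medskip\noindent\textbf{Step 1: the derivative.} Let
\begin{equation}\label{eq:defect}
\delta H_N(t)=H_N-\sum_j(h+V^{\gamma_t})_j=\frac1{N-1}\sum_{j<k}W_{jk}-\sum_jV_j^{\gamma_t}.
\end{equation}
The unitary $Y_t=(U_t^*)^{\otimes N}e^{-\ii tH_N}$ satisfies $\ii\partial_tY_t=(U_t^*)^{\otimes N}\delta H_N(t)e^{-\ii tH_N}$, and $\tr(\Gamma_t^{N:1}K_t^R)=\tr(\Gamma_0^NY_t^*(K^R)_1Y_t)$. Only the terms of $\delta H_N(t)$ that act on the first particle fail to commute with $(K_t^R)_1$. Therefore
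\begin{equation}\label{eq:derivative}
\begin{split}
\frac{\mathrm d}{\mathrm dt}\tr(\Gamma_t^{N:1}K_t^R)
&=\tr\big(\Gamma_t^N\,\ii[\delta H_N(t),(K_t^R)_1]\big)\\
&=\frac1{N-1}\sum_{j=2}^N\tr\big(\Gamma_t^N(X_t^R)_{1j}\big)=\tr(\Gamma_t^{N:2}X_t^R).
\end{split}
\end{equation}

\medskip\noindent\textbf{Step 2: centering.} For trace-class $\tau,\tau'$, cyclicity of the trace gives
\begin{equation}\label{eq:cyclic}
\tr\big((\tau\otimes\tau')X_t^R\big)=\ii\tr\big(([K_t^R,\tau]\otimes\tau')(W-V^{\gamma_t}\otimes\1)\big).
\end{equation}
This is zero for $\tau=\gamma_t$, because $K_t^R$ commutes with $\gamma_t$. It is zero for $\tau'=\gamma_t$ by the definition of $V^{\gamma_t}$.

\medskip\noindent\textbf{Step 3: the norm.} The truncation does not increase commutators, by a standard Fourier argument (see \cite{AP}). Indeed, $(1-|x|/R)_+=\int_\R e^{\ii\xi x}\mu(\mathrm d\xi)$, where $\mu$ is the Fej\'er probability measure with density $(1-\cos R\xi)/(\pi R\xi^2)$. Also
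\[
\varphi_R(k_a)-\varphi_R(k_b)=(k_a-k_b)\int_0^1\varphi_R'\big(\theta k_a+(1-\theta)k_b\big)\dd\theta .
\]
Comparing matrix elements, we get, for $B=h$ or $B\in W^{1,\infty}(\Omega)$,
\[
[K^R,B]=\int_\R\int_0^1e^{\ii\theta\xi K}[K,B]e^{\ii(1-\theta)\xi K}\dd\theta\,\mu(\mathrm d\xi),
\qquad\text{so}\qquad\norm{[K^R,B]}\leq\norm{[K,B]}.
\]

Since $\norm{\nabla V^{\gamma_t}}_{L^\infty}\leq\norm{\nabla V}_{L^\infty}$, the derivative
\[
\partial_t(U_t^*K^RU_t)=\ii U_t^*[h+V^{\gamma_t},K^R]U_t
\]
has norm at most $\kappa$. Integrating and conjugating by $U_t$ gives $\norm{K_t^R-K^R}\leq\kappa t$.

For each value $y$ of the second variable, $X_t^R$ acts in the first variable as $\ii[f_y,K_t^R]$, where $f_y=V(\cdot-y)-V^{\gamma_t}$. We have $\norm{f_y}_{L^\infty}\leq2\norm V_{L^\infty}$ and $\norm{\nabla f_y}_{L^\infty}\leq2\norm{\nabla V}_{L^\infty}$. Thus
\[
\norm{X_t^R}\leq\sup_y\Big(\norm{[f_y,K^R]}+2\norm{f_y}_{L^\infty}\norm{K_t^R-K^R}\Big)\leq c(t).
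\]
This proves Proposition \ref{prop:dynamic}. \qed

\section{Open Systems: Proof of Theorem \ref{thm:open}}\label{sec:open}

We use two classical facts. Generators of the form in \eqref{eq:lindblad} produce completely positive trace-preserving evolutions \cite{Lind76}. For any such map $\Phi$, one has $S(\Phi\rho,\Phi\sigma)\leq S(\rho,\sigma)$ \cite{Lind75}. As in \cite{GLW,AC}, the second fact removes the dissipative terms.

Since $L$ is normal, $\cL_L(\1)=0$. Regard the second equation in \eqref{eq:lindblad} as a linear equation with the given potential $V^{\gamma_t}$. Both evolutions are then positive and fix the identity. Hence $\gamma_t\geq m_0\1$, and $\Gamma_t^N$ is faithful whenever $\Gamma_0^N$ is. In finite dimension $S(\cdot,\sigma)$ is continuous for faithful $\sigma$, so we may assume that $\Gamma_0^N$ is faithful, by mixing it with the normalized identity. The function $S$ is then smooth near $(\Gamma_t^N,\sigma_t)$, where $\sigma_t=\gamma_t^{\otimes N}$.

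Let $\cG_t=-\ii[\sum_j(h+V^{\gamma_t})_j,\,\cdot\,]+\sum_j\cL_{L_j}$. With $\delta H_N(t)$ as in \eqref{eq:defect},
\[
\partial_t(\Gamma_t^N,\sigma_t)=(\cG_t\Gamma_t^N,\cG_t\sigma_t)+\big(-\ii[\delta H_N(t),\Gamma_t^N],\,0\big).
\]
The derivative of $S$ in the first direction is nonpositive, by monotonicity under $e^{u\cG_t}$ for $u\geq0$. The second direction is tangent to the unitary orbit of $\Gamma_t^N$, on which the von Neumann entropy is constant. By \eqref{eq:split} and the algebra in \eqref{eq:derivative}, the derivative in that direction is $N\tr(\Gamma_t^{N:2}X_t)$, where
\[
X_t=\ii\big[W-V^{\gamma_t}\otimes\1,\;(-\log\gamma_t)\otimes\1\big].
\]
This operator is $\gamma_t$-centered by the computation \eqref{eq:cyclic}, and $\norm{X_t}\leq C_W$. Proposition \ref{prop:static} gives
\[
\frac{\mathrm d}{\mathrm dt}S(\Gamma_t^N,\sigma_t)\leq8C_W\big(S(\Gamma_t^N,\sigma_t)+\tfrac14\big),
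\]
and the entropy estimate follows.

Finally, let $\ell=\log(1/m_0)$. A state $\gamma\geq m_0\1$ satisfies $\norm{\log\gamma+\frac\ell2\1}\leq\frac\ell2$ and $\norm{W-V^\gamma\otimes\1}\leq2\norm W$. Hence $C_W\leq2\ell\norm W$. \qed

\end{document}
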